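\documentclass[prl,twocolumn,english]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Incompressible magnetisation in the Hubbard model down to twice the bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the attractive Hubbard model on the square lattice has an incompressible magnetisation for all interaction strengths $|U|\geq16t$, at every chemical potential and uniformly in the system size. By particle-hole symmetry, the half-filled repulsive model is a Mott insulator in the same range. The best earlier proof required $|U|>19.3t$, and we obtain a larger lower bound on the gap wherever that proof applies. For $|U|\geq16.5t$ we also show that the magnetisation is exponentially small at low temperature.
\end{abstract}

\maketitle

An energy gap makes a many-body system ignore a weak external force. A Mott insulator keeps its density when the chemical potential is changed, and a gas of bound pairs remains unpolarised in a small magnetic field. In the Hubbard model, a particle-hole transformation turns one of these statements into the other \cite{Shiba,Ho}. Gall \emph{et al.} \cite{Gall} used this with ultracold atoms in a square lattice. They found that the spin susceptibility $\chi_s$ of the attractive gas reproduces the compressibility $\kappa$ of the repulsive one, including the minimum that signals the Mott state.

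The symmetry equates the two responses, but it does not tell us when they vanish. A gap at every coupling is known from the exact solution in one dimension \cite{LiebWu}. In higher dimensions, spin-reflection positivity \cite{Lieb} bounds both responses by a constant \cite{KuboKishi} and excludes superconductivity in the half-filled repulsive model \cite{Fauseweh}, without giving a gap. Recently, Grover \cite{Grover} proved a gap at strong coupling on any graph, together with an exponential bound at positive temperature. His Peierls argument, which has a precursor for hard-core bosons \cite{ALSSY}, follows one doublon-holon line through imaginary time. On the square lattice it gives a plateau of width at least
\begin{equation}
2\Delta_{\rm G}=\sqrt{(|U|-8t)^2-128t^2}
\label{grover}
\end{equation}
for $|U|>8(1+\sqrt2)\,t\approx19.3t$. To our knowledge, this is the lowest threshold established for this lattice.

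Here we lower the threshold to $16t$, twice the bandwidth. From now on $U>0$ denotes the magnitude of the interaction. On an $L\times L$ torus $\Lambda$ with even $L\geq4$ and $V=L^2$ sites, the attractive model reads
\begin{equation}
H=K+\frac U2\sum_x(n_{x\up}-n_{x\dn})^2-\mu\sum_x(n_x-1)-hM .
\label{H}
\end{equation}
Here $n_x=n_{x\up}+n_{x\dn}$, and $M=\sum_x(n_{x\up}-n_{x\dn})$ is the magnetisation. The tunnelling term $K=-\sum t_{xy\sigma}c^\dagger_{x\sigma}c_{y\sigma}$ is Hermitian and connects nearest neighbours, with $|t_{xy\sigma}|=t$ and arbitrary phases. The substitution $c_{x\dn}\to(-1)^{x_1+x_2}c^\dagger_{x\dn}$ gives the repulsive model. It turns $M$ into the excess atom number $N-V$ and exchanges $\mu$ and $h$. Let $E(M)$ be the lowest energy at $h=0$ and magnetisation $M$, minimised over the atom number.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $U\geq16t$. For all $\mu$ and $1\leq M\leq V$,
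\begin{equation}
E(\pm M)-E\bigl(\pm(M-1)\bigr)\geq\Delta ,
\label{gap}
\end{equation}
where
\begin{equation}
2\Delta=U-14.9\,t+\frac{8t^2}{U+t}.
\label{D1}
\end{equation}
For $U\geq18t$, Eq.~(\ref{gap}) also holds with}
\begin{equation}
2\Delta=\frac{U-8t}{5}+\frac45\sqrt{(U-8t)^2-100t^2}+\frac{16t^2}{U+t}.
\label{D2}
\end{equation}

Every ground state therefore has $M=0$ for $|h|<\Delta$, and $\chi_s$ vanishes on this interval. For repulsive interactions, $\kappa$ vanishes for $|\mu|<\Delta$ in any Zeeman field, and the charge gap is at least $2\Delta$. Equation~(\ref{D2}) exceeds Eq.~(\ref{grover}) wherever the latter applies, see Table~\ref{tab1}. At large $U$ the two behave as $U-8t-24t^2/U$ and $U-8t-64t^2/U$, respectively. Moreover, Eq.~(\ref{gap}) bounds the cost of each further unpaired atom, whereas Ref.~\cite{Grover} bounds $E(M)-E(0)$.

\begin{table}[b]
\caption{Lower bounds on the plateau width in units of $t$, rounded down.}
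\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$U/t$ & 16 & 18 & 20 & 24\\ \hline
Ref.~\cite{Grover} & none & none & 4.0 & 11.3\\
Theorem 1 & 1.5 & 3.5 & 8.4 & 13.8
\end{tabular}
\end{ruledtabular}
\end{table}

We take two ideas from Ref.~\cite{Grover}. We follow only those singly-occupied sites (singles) that transport one unit of magnetisation, and we compare the remaining sites with the full lattice, so that all extensive energies cancel. We do not, however, estimate each trajectory separately. Instead, we record which singles came from the same broken pair and derive an exact hierarchy of equations for their amplitudes. A weighted Hilbert-space norm of this hierarchy decays in imaginary time. In its rate of decay, the different ways of breaking a pair are added as operators before a norm is taken.

This lets us use three effects. First, breaking a pair on a bond requires a maximally entangled state of its two sites, and a site cannot share such a state with several neighbours. Second, two singles cannot occupy the same site. Third, each single interrupts the superexchange on its bonds and so costs more than $U/2$.

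The same hierarchy controls thermal states. Let $\Delta_0$ denote Eq.~(\ref{D1}) for $U\geq16.5t$, or Eq.~(\ref{D2}) for $U>18t$, solved for $\Delta$ with the last term omitted.

\medskip
\noindent\textbf{Theorem 2.} \emph{For every $0<\Delta'<\Delta_0$ there is a constant $C_0$, depending only on $U/t$ and $\Delta'/t$, such that
\begin{equation}
\langle|M|\rangle/V\leq C_0\,e^{-\beta(\Delta'-|h|)}
\end{equation}
for all $L$, $\mu$, $h$ and all inverse temperatures $\beta$.}
\medskip

Both theorems are proved in the Supplementary material. They do not reach the coupling $U=7.6t$ at which Ref.~\cite{Gall} compared the two equations of state, and the expected gap at every $U>0$ remains open. Our estimate of the hierarchy makes no use of cancellations due to Fermi statistics. Weights that depend on the state of the surrounding sites could include them, and offer a possible route towards the experimental regime.

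\section{Supplementary material}

We set $t=1$. For $\Omega\subset\Lambda$, let $H_\Omega$ be the Hamiltonian (\ref{H}) restricted to the sites and bonds in $\Omega$, and let $E_\Omega(M)$ be defined like $E(M)$. An empty sector has energy $+\infty$. We write $u\sim v$ for neighbours, $K_{uv}$ for the tunnelling on their bond, and $|x-y|$ for the graph distance.

\subsection{Two local estimates}

Let $P_{uv}$ project onto the combination $(|2,0\rangle+e^{i\varphi}|0,2\rangle)/\sqrt2$ of a double and an empty site that $K_{uv}$ couples to two singles. The amplitudes from $|2,0\rangle$ and $|0,2\rangle$ to the two states with opposite singles are $-(t_{vu\up},t_{uv\dn})$ and $-(t_{vu\dn},t_{uv\up})$. These vectors are proportional and have length $\sqrt2$. Hence the part $O$ of $K_{uv}$ that creates singles with prescribed opposite spins on $u$ and $v$ satisfies
\begin{equation}
O^\dagger O=2P_{uv}.
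\label{OO}
\end{equation}
The first lemma is a weighted form of Anderson's star bound \cite{Anderson}.

\medskip
\noindent\textbf{Lemma 1.} \emph{For a site $u$ and weights $J_v\geq0$,}
\[
\sum_{v\sim u}2J_vP_{uv}\leq\sum_vJ_v+\max_vJ_v .
\]

\noindent\emph{Proof.} The projectors conserve the parity of each site and vanish if one of their sites is a single. On the other sites, regard $|0\rangle$ and $|2\rangle$ as a spin $1/2$. Rotations at the sites $v$ turn each $2P_{uv}$ into $\frac12-2\mathbf S_u\cdot\mathbf S_v$. A sum of $n$ such terms is at most $n+1$, by addition of angular momenta. Apply this to $\{v:J_v>s\}$ and integrate over $0<s<\max J_v$. \hfill$\square$

\medskip
\noindent\textbf{Lemma 2.} \emph{Let $U\geq16$ and $\epsilon=1/(U+1)$. If a set $S\subset\Lambda$ contains $\nu$ bonds, then}
\[
E_{\Lambda\setminus S}(M)\geq E(M)+\epsilon\,(4|S|-\nu).
\]

\noindent\emph{Proof.} Exactly $4|S|-\nu$ bonds touch $S$. We restore the sites one at a time, so it suffices to prove $E_{\Omega\cup\{x\}}(M)\leq E_\Omega(M)-n\epsilon$ when $x\notin\Omega$ has $n$ neighbours in $\Omega$.

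Take a normalised minimiser $\Psi$ for $E_\Omega(M)$ with definite atom number. Let $\Psi_0$ and $\Psi_2$ be its extensions with $x$ empty and doubly occupied. Put $\gamma_\sigma=\sum_{y\in\Omega}t_{xy\sigma}c_{y\sigma}$ and
\[
\phi_0=\sum_\sigma c^\dagger_{x\sigma}\gamma_\sigma\Psi_0,\qquad
\phi_2=\sum_\sigma\gamma^\dagger_\sigma c_{x\sigma}\Psi_2 .
\]
Since $\{\gamma_\sigma,\gamma_\sigma^\dagger\}=n$, the numbers $q_i=\|\phi_i\|^2$ satisfy $q_0+q_2=2n\leq8$. The unit vectors $\sqrt{1-q_i/U^2}\,\Psi_i+\phi_i/U$ have magnetisation $M$ and energies
\[
E_\Omega(M)\pm\mu-\frac{2q_i}{U}\sqrt{1-\frac{q_i}{U^2}}+\frac{q_iU/2+X_i}{U^2},
\]
with the upper sign for $i=0$. Here $X_0=\sum_\sigma\langle\gamma_\sigma^\dagger\gamma'_\sigma\rangle_\Psi$ and $X_2=-\sum_\sigma\langle\gamma_\sigma\gamma'^\dagger_\sigma\rangle_\Psi$, where $\gamma'_\sigma=[H_\Omega,\gamma_\sigma]$ is evaluated at $\mu=h=0$:
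\[
\gamma'_\sigma=-\frac U2\sum_{y\in\Omega}t_{xy\sigma}(1-2n_{y,-\sigma})c_{y\sigma}+\sum_{z\in\Omega}\xi_zc_{z\sigma}.
\]
The coefficient $\xi_z$ sums the two-step paths from $x$ to $z$ through $\Omega$. There are at most $3n$ such paths, at most two share an end point, and none ends next to $x$. Thus $\sum|\xi_z|^2\leq6n$ and $\{\gamma'_\sigma,\gamma'^\dagger_\sigma\}\leq n(U^2/4+6)$. The Cauchy--Schwarz inequality gives
\[
X_0+X_2\leq2n\sqrt{U^2/4+6}\leq n(U+12/U).
\]
For $U\geq16$ we have $\sqrt{1-8/U^2}\geq1-4.1/U^2$. The mean of the two trial energies is therefore at most
\[
E_\Omega(M)-\frac nU\Bigl(1-\frac{14.2}{U^2}\Bigr)\leq E_\Omega(M)-\frac{n}{U+1}.
\]
\hfill$\square$

\subsection{Hierarchy for marked singles}

In the occupation basis, a tunnelling event moves a single to a site that is empty or doubly occupied, creates two opposite singles, or annihilates two opposite singles. We label a configuration by declaring each single to be either \emph{free} or the \emph{partner} of one single of opposite spin. The labels change as follows.
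\begin{itemize}
\item A moving single keeps its label.
\item Two singles created together are partners.
\item Suppose two singles annihilate that are not each other's partners. If both had partners, these become partners of each other. If only one had a partner, that partner becomes free.
\end{itemize}
Give each labelled transition the matrix element of the underlying event, and keep the diagonal part of $H$. This defines a finite linear system in imaginary time $\tau$. We start it from a vector $\Psi$ with all singles free. Each event determines the new labels uniquely, so the sum over labels equals $e^{-\tau H}\Psi$.

A \emph{chain} is a list $C=(x_0,\dots,x_{2k})$ of distinct sites, with $k\geq0$. A labelled configuration is compatible with $C$ if $x_0$ holds a free $\up$ single and each $x_{2j-1}$ holds a $\dn$ single whose partner is at $x_{2j}$. Summing the compatible labelled amplitudes gives a vector $\psi_C(\tau)$. It lies in the subspace with these singles on $C$, which we identify with the Fock space of $\Lambda\setminus C$. Define $\bar\psi_C$ in the same way with the spins exchanged. Partners carry no net magnetisation, hence
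\begin{equation}
Me^{-\tau H}\Psi=\sum_x\bigl[\psi_{(x)}(\tau)-\bar\psi_{(x)}(\tau)\bigr].
\label{count}
\end{equation}

The vectors $\psi_C$ obey the closed equations
\begin{equation}
\partial_\tau\psi_C=-\Bigl[H_{\Lambda\setminus C}+\frac{2k+1}{2}U-h\Bigr]\psi_C-(\mathcal T\psi)_C .
\label{hier}
\end{equation}
The operator $\mathcal T$ is a sum over three kinds of transition between chains.
\begin{itemize}
\item \emph{Move:} replace one $x_i$ by a neighbour outside the chain.
\item \emph{Birth:} insert two neighbouring sites $u,v$ from outside the chain directly after some $x_{2j}$.
\item \emph{Fusion:} delete $x_{2j},x_{2j+1}$ if they are neighbours.
\end{itemize}
Each transition acts by the part $O$ of the bond tunnelling that moves, creates or annihilates the singles concerned. A move has $\|O\|\leq1$, since it sends distinct basis states to distinct basis states or to zero. By Eq.~(\ref{OO}), a birth has $O^\dagger O=2P_{uv}$, and a fusion on the bond $uv$ has $OO^\dagger=2P_{uv}$.

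To verify Eq.~(\ref{hier}), consider an event whose outcome is compatible with $C$. If it touches $C$, it either moves a single onto $C$ from outside or creates one of the pairs $(x_{2j-1},x_{2j})$. These are the moves and births into $C$. If it does not touch $C$, compatibility before and after the event are equivalent, with one exception. An $\up$ single at $v$ may annihilate with a $\dn$ single at $u$ while one of their partners lies in $C$. The outcome is then compatible exactly when $u$ was the partner of some $x_{2j}$, the single at $v$ had the label required of $x_{2j}$, and the other requirements already held. This means that the earlier configuration was compatible with the chain obtained by inserting $v,u$ before $x_{2j}$. These cases are mutually exclusive and are the fusions into $C$. All remaining events make up the tunnelling in $H_{\Lambda\setminus C}$.

\subsection{Weighted norm}

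Let $a$ be the indicator function of the four unit vectors of $\mathbb Z^2$, and write $Af=a*f$ for the sum over neighbours. For non-negative weights $J$ on the bonds of $\mathbb Z^2$, define
\[
\|J\|_*=\inf\sum_i\Bigl(\sum J^i+\max J^i\Bigr).
\]
The infimum runs over bounds $J\leq\sum_iJ^i$ in which each $J^i\geq0$ is supported on the bonds at one site. This functional is monotone, homogeneous and subadditive. By Lemma 1, $\sum2J_{uv}P_{uv}\leq\|J\|_*$ after the bonds are projected to the torus.

Let $B[f,f'](r)$ be $\|J\|_*$ for the weights in which each ordered pair $u\sim v$ with $u\neq r$ and $v\neq0$ contributes $f(u)f'(r-v)$ to its bond. Consider a summable $g\geq0$ with the symmetries of the square and with $g(0)=0$. For $\lambda\geq2$ and $\delta\geq0$, we call it \emph{$(\lambda,\delta)$-admissible} if
\begin{equation}
(\lambda+\delta a)\,g\geq a+2Ag+B[g,g]\quad\text{for }r\neq0 .
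\label{adm}
\end{equation}
Such a function is positive away from the origin, and
\begin{equation}
g(r')\geq\frac{2}{\lambda+\delta}\,g(r)\quad\text{for }r\sim r'\neq0 .
\label{ratio}
\end{equation}
Put $R=\sum_r[5-a(r)]g(r)$, and let $\hat g$ be the sum of $g$ over periodic images. We assign to each chain the weights
\[
w^+_C=\prod_{i\ \rm even}\hat g(x_{i+1}-x_i),\qquad
w^-_C=\prod_{i\ \rm odd}\hat g(x_{i+1}-x_i),
\]
with $0\leq i<2k$, and set $\omega_C=w_C^+/w_C^-$. Let $\nu_C$ be the number of bonds with both ends in $C$. The next lemma is a Schur test in which the row and column sums are operators.

\medskip
\noindent\textbf{Lemma 3.} \emph{Let $g$ be $(\lambda,\delta)$-admissible. Every family of vectors $\psi_C$ satisfies
\[
2\Bigl|\sum_C\omega_C\langle\psi_C,(\mathcal T\psi)_C\rangle\Bigr|
\leq\sum_C\Gamma_C\,\omega_C\|\psi_C\|^2,
\]
where}
\[
\Gamma_C=2k\lambda+8+2R-\Bigl(\frac{4}{\lambda+\delta}-\delta\Bigr)\nu_C .
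\]

\noindent\emph{Proof.} Write $\phi_C=\psi_C/w^-_C$. A transition $C\to C'$ contributes at most $2w^+_{C'}w^-_C|\langle\phi_{C'},O\phi_C\rangle|$. For moves and births we use
\[
2|\langle\phi_{C'},O\phi_C\rangle|\leq\|\phi_{C'}\|^2+\|O\phi_C\|^2,
\]
and for fusions the bound $\|O^\dagger\phi_{C'}\|^2+\|\phi_C\|^2$. The total is at most $\sum_C\omega_C\langle\psi_C,(Y_C^++Y^-_C)\psi_C\rangle$, with
\[
Y^+_C=\sum_{C\to C'}\frac{w^+_{C'}}{w^+_C}\,X^+,\qquad
Y^-_C=\sum_{C'\to C}\frac{w^-_{C'}}{w^-_C}\,X^- .
\]
Here $X^+=2P_{uv}$ for a birth, $X^-=2P_{uv}$ for a fusion, and $X^\pm=1$ otherwise.

In $Y_C^+$, group the sites into the $k$ links $(x,y)=(x_{2j},x_{2j+1})$ and the unlinked end $x_{2k}$. A birth inside a link has weight ratio $\hat g(u-x)\hat g(y-v)/\hat g(y-x)$. The fusion of the link, the moves of its two sites and the births inside it therefore contribute at most
\[
\frac{1}{\hat g(y-x)}\sum_{r\equiv y-x}\bigl(a+2Ag+B[g,g]\bigr)(r),
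\]
where $r$ runs over the periodic images. By Eq.~(\ref{adm}), this is at most $\lambda+\delta$ if $x\sim y$, and at most $\lambda$ otherwise. Moves of the end contribute at most $4$. Births after the end have weight ratio $\hat g(u-x_{2k})$ and contribute at most $R$. This follows from Lemma 1 with centre $u$, since only three sites $v$ are available when $u\sim x_{2k}$.

Reversing the order of the chain gives the same estimates for $Y^-_C$, with links $(x_{2j-1},x_{2j})$ and end $x_0$. Together they amount to at most $2k\lambda+8+2R+\delta\nu_C$.

These estimates include some forbidden moves. Two neighbouring sites of $C$ form a link in at most one of the two sums. In a sum where they do not, we have counted the move of each onto the other. By Eq.~(\ref{ratio}), each such move was counted with weight at least $2/(\lambda+\delta)$. Subtracting them gives $\Gamma_C$. \hfill$\square$

\subsection{Construction of the weights}

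\noindent\textbf{Lemma 4.} \emph{(i) There is a $(16.47,\,0.12)$-admissible function with $R<3.45$.}

\emph{(ii) For $\lambda\geq18$ there is a $(\lambda,0)$-admissible function with $R\leq5G-4/\lambda$, where}
\[
G=\tfrac{2}{25}\Bigl[\lambda-8-\sqrt{(\lambda-8)^2-100}\Bigr].
\]

\noindent\emph{Proof.} All functions below are non-negative and have the symmetries of the square. Let $\hat Af(r)=\max_{r'\sim r}f(r')$ and
\[
[f]_j=4^{-j}\|\hat AA^jf\|_1 .
\]
These functionals are monotone and subadditive. They satisfy $[f*f']_j\leq[f]_j\|f'\|_1$, and in particular $[f]_{j+1}\leq[f]_j$. The substitution $(u,v)\to(r-v,r-u)$ shows that $B$ is symmetric in its two arguments, and it is subadditive in each. Stars centred at $u$ give
\begin{equation}
B[f,f']\leq f*(Af'+\hat Af').
\label{star}
\end{equation}

For (ii), iterate
\[
g\mapsto\lambda^{-1}\bigl[a+2Ag+g*(Ag+\hat Ag)\bigr]
\]
from $g=0$. We have $[a]_0=9$ and $\lambda G=4+8G+\frac{25}4G^2$. Hence the bounds $\|g\|_1\leq G$ and $[g]_0\leq\frac94G$ are preserved, and the iterates increase to a fixed point. Setting its value at the origin to zero gives an admissible function with $g(1,0)\geq1/\lambda$.

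\begin{table*}[t]
\caption{The finitely supported functions used in Lemma 4. Values are listed for one point of each orbit under the symmetries of the square. All other values vanish.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{c|cccccccc|ccc}
 &$(1,0)$&$(1,1)$&$(2,0)$&$(2,1)$&$(3,0)$&$(2,2)$&$(3,1)$&$(4,0)$&$\|\cdot\|_1$&$[\cdot]_0$&$[\cdot]_1$\\ \hline
$a$  &1& & & & & & & &4&9&9\\
$b$  & &2&1& & & & & &12&28&$85/4$\\
$c_1$& & & &3&1& & & &28&64&49\\
$c_2$& & & &5&2& & & &48&108&84\\
$d$  & &14&12& & &10&7&2&208&360&324
\end{tabular}
\end{ruledtabular}
\end{table*}

For (i), we treat the first two shells explicitly with the functions of Table~\ref{tab2}. Away from the origin, $Aa=b$ and $Ab=5a+c_1$. Using stars centred at $u$ and keeping the restrictions $u\neq r$ and $v\neq0$, we find for $r\neq0$
\begin{gather*}
B[a,a]\leq4a+c_2,\qquad B[b,a]\leq d,\\
B[a,f]\leq b*f+a*\hat Af .
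\end{gather*}
For the first bound, the allowed bonds are two separate bonds for $r=(1,0)$, a two-bond star and one further bond for $r=(2,1)$, and a single bond for $r=(3,0)$. In the second, $d$ is the convolution of $b$ with the function equal to $3$ on the orbit of $(1,1)$ and $2$ on that of $(2,0)$, with the origin removed.

Take $\lambda=16.47$, $\delta=0.12$, $p=0.0662$ and $s=0.00804$. These numbers satisfy
\[
(\lambda+\delta)p\geq1+10s+4p^2,\qquad\lambda s\geq2p .
\]
Expanding Eq.~(\ref{adm}) with the bounds above and Eq.~(\ref{star}), we see that $g=pa+sb+f$, set to zero at the origin, is admissible if
\begin{align}
\lambda f={}&f_0+2Af+2p\,(b*f+a*\hat Af)\nonumber\\
&+(2sb+f)*(Af+\hat Af),
\label{tail}
\end{align}
where
\[
f_0=2s\,c_1+p^2c_2+2ps\,d+s^2\,b*(Ab+\hat Ab).
\]

The last column of Table~\ref{tab2} can be checked from the following values. On $(1,1)$, $(2,0)$, $(2,2)$, $(3,1)$, $(4,0)$, the function $Ac_1$ equals $6,7,6,4,1$ and $Ac_2$ equals $10,12,10,7,2$. On $(1,0)$, $(2,1)$, $(3,0)$, $(3,2)$, $(4,1)$, $(5,0)$, the function $Ad$ equals $40,43,28,17,9,2$. Also $A^2a=9a+c_1$, which gives $[a]_2=121/16$. Since $\|Ab+\hat Ab\|_1=76$,
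\begin{align*}
\|f_0\|_1&=56s+48p^2+416ps+912s^2<0.941,\\
[f_0]_0&\leq128s+108p^2+720ps+2128s^2<2.03,\\
[f_0]_1&\leq98s+84p^2+648ps+1615s^2<1.61 .
\end{align*}

We solve Eq.~(\ref{tail}) by iteration from $f=0$. Suppose that $\|f\|_1\leq F$ and $[f]_j\leq F_j$, with
\[
F=0.38,\quad(F_0,F_1,F_2,F_3)=(0.725,\,0.68,\,0.67,\,0.67).
\]
Put $\theta=8+96s+4F=10.29184$. The right side of Eq.~(\ref{tail}) has $\ell^1$ norm at most
\[
0.941+(\theta+24p)F+(8p+24s+F)F_0<6.256,
\]
while $\lambda F=6.2586$. Its functional $[\cdot]_j$ is at most
\[
[f_0]_j+\theta F_{j+1}+24pF_j+\bigl(2p[a]_j+2s[b]_j+F_j\bigr)F_0 .
\]
We use $[f_0]_2\leq[f_0]_1$ and $[b]_2\leq[b]_1$. For $j=0,1,2$, this expression is then less than
\[
11.897,\qquad11.191,\qquad11.030,
\]
while $\lambda F_j$ equals $11.94075$, $11.1996$ and $11.0349$. The bound for $j=3$ follows from that for $j=2$. All bounds are therefore preserved, and the iterates increase to a solution of Eq.~(\ref{tail}). Finally, $R\leq16p+60s+5F=3.4416$. \hfill$\square$

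\subsection{Zero temperature}

We now prove Theorem 1. Let $h=0$, and choose an admissible function with
\begin{equation}
\lambda\leq U+8\epsilon,\qquad\frac4{\lambda+\delta}-\delta\geq2\epsilon .
\label{cond}
\end{equation}
Lemma 4(i) meets these conditions for all $U\geq16$, because $16+8/17>16.47$ and $4/16.59-0.12>2/17$. Lemma 4(ii) meets them for $\lambda=U\geq18$. In the two cases, Eqs.~(\ref{D1}) and (\ref{D2}) respectively satisfy
\[
0<2\Delta\leq U+8\epsilon-8-2R .
\]

Let $\Psi$ be a minimiser for $E(M)$ with $M\geq1$. In $\psi_C$, the sites outside $C$ have magnetisation $M-1$. By Lemma 2 and Eq.~(\ref{cond}),
\[
2E_{\Lambda\setminus C}(M-1)+(2k+1)U-\Gamma_C\geq2E(M-1)+2\Delta .
\]
Equation~(\ref{hier}) and Lemma 3 now show that $\mathcal N=\sum_C\omega_C\|\psi_C\|^2$ obeys
\[
\partial_\tau\mathcal N\leq-2\bigl[E(M-1)+\Delta\bigr]\mathcal N .
\]
The same holds for $\bar\psi$ with $M+1$ in place of $M-1$. Chains of one site have $\omega_C=1$, and the left side of Eq.~(\ref{count}) has norm $Me^{-\tau E(M)}$. Letting $\tau\to\infty$ at fixed $L$ gives
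\[
E(M)\geq\min\{E(M-1),E(M+1)\}+\Delta .
\]
For $M=V$ this is Eq.~(\ref{gap}). If Eq.~(\ref{gap}) holds for $M+1$, then $E(M+1)>E(M)$, so the minimum must be $E(M-1)$. Downward induction proves the claim for positive magnetisation. Exchanging the spins proves it for negative magnetisation. \hfill$\square$

As a check, suppose we replace $P_{uv}$ by $1$, ignore the exclusion of marked sites and set $\epsilon=0$. The total weight then solves $UG=4+8G+8G^2$, and $R=8G$. This gives back Eq.~(\ref{grover}) exactly.

\subsection{Positive temperature}

To prove Theorem 2 we do not use Lemma 2. By Lemma 4, we can choose an admissible $g$ with
\[
\lambda<U,\qquad\delta<\frac4{\lambda+\delta},\qquad2\Delta'<U-8-2R .
\]
Fix $\alpha_0\in(0,1/2)$ so small that these inequalities persist when $\lambda$, $\delta$ and $8+2R$ are multiplied by $e^{4\alpha_0}$. Put $\eta=U-\lambda e^{4\alpha_0}>0$.

By the triangle inequality, $g_\alpha(r)=g(r)e^{-\alpha(|r|-1)}$ is $(e^{2\alpha}\lambda,e^{2\alpha}\delta)$-admissible for $\alpha\geq0$. Fix a site $z$ and let the weights depend on $\tau\in[0,\beta]$. Build $w^+$ from $g_{\alpha_0\tau/\beta}$. Build $w^-$ from $g_\alpha$ with $\alpha=\alpha_0(2-\tau/\beta)$, and multiply it by $e^{-\alpha|x_0-z|}$.

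The proof of Lemma 3 treats $Y^+$ and $Y^-$ separately, so it allows two different functions. The extra factor affects only transitions that change $x_0$. Moves of $x_0$ now have weight ratios between $e^{-\alpha}$ and $e^\alpha$. A fusion from $(v,u,x_0,\dots)$ has ratio at most
\[
\hat g_\alpha(x_0-u)\,e^{\alpha(|x_0-u|+1)}\leq e^{2\alpha}\hat g(x_0-u).
\]
Hence Lemma 3 holds with $\Gamma_C=e^{4\alpha_0}(2k\lambda+8+2R)$. In addition, $\partial_\tau\ln\omega_C\leq-\alpha_0D_C/\beta$, where
\[
D_C=|x_0-z|+\sum_{i<2k}\bigl(|x_{i+1}-x_i|-1\bigr).
\]
For the vectors $\chi_C=\sqrt{\omega_C}\,\psi_C$, Eq.~(\ref{hier}) thus takes the form $\partial_\tau\chi=-\mathcal L(\tau)\chi$. The Hermitian part of $\mathcal L(\tau)$ is bounded below by
\[
\mathcal D=\bigoplus_C\Bigl[H_{\Lambda\setminus C}-|h|+\Delta'+\eta k+\frac{\alpha_0D_C}{2\beta}\Bigr].
\]

The propagator $\mathcal U$ from $0$ to $\beta$ is a limit of products of $n$ factors $e^{-\beta\mathcal L(\tau_i)/n}$. Every unitarily invariant norm satisfies $\|e^X\|\leq\|e^{(X+X^\dagger)/2}\|$ \cite{Bhatia}. Each factor therefore has Schatten $n$-norm at most $(\mathrm{Tr}\,e^{-\beta\mathcal D})^{1/n}$, and H\"older's inequality bounds the trace norm by $\|\mathcal U\|_{\rm tr}\leq\mathrm{Tr}\,e^{-\beta\mathcal D}$.

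As in Ref.~\cite{Grover}, Peierls' inequality gives $\mathrm{Tr}\,e^{-\beta H_{\Lambda\setminus C}}\leq Z=\mathrm{Tr}\,e^{-\beta H}$: fill the sites of $C$ with whichever of $|0\rangle$ and $|2\rangle$ has energy $-|\mu|$. With $\zeta=\sum_{r\in\mathbb Z^2}e^{-\alpha_0(|r|-1)/2}$ we obtain
\[
\|\mathcal U\|_{\rm tr}\leq Z\,e^{-\beta(\Delta'-|h|)}\,\zeta\sum_{k\geq0}\bigl(\zeta^2e^{-\beta\eta}\bigr)^k .
\]
The last sum is at most $2$ for $\beta\geq\beta_0=\eta^{-1}\ln(2\zeta^2)$.

At $\tau=0$ all singles are free. The only non-zero components are then the $\psi_{(z)}$, each of which is a projection of $\Psi$. Let $\mathcal G_{xz}$ be the linear map that sends $\Psi$ to the part of $\psi_{(x)}(\beta)$ arising from $\psi_{(z)}(0)$. It is a block of $\mathcal U$ multiplied by $e^{-\alpha_0|x-z|/2}$, so $\sum_x\|\mathcal G_{xz}\|_{\rm tr}\leq\zeta\|\mathcal U\|_{\rm tr}$. We sum over $z$, treat $\bar\psi$ in the same way and use Eq.~(\ref{count}). For $\beta\geq\beta_0$ this gives
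\[
\langle|M|\rangle=\frac{\|Me^{-\beta H}\|_{\rm tr}}{Z}\leq4\zeta^2\,V\,e^{-\beta(\Delta'-|h|)} .
\]
For $\beta<\beta_0$ we use $|M|\leq V$. Theorem 2 follows with $C_0=\max\{4\zeta^2,e^{\beta_0\Delta'}\}$. \hfill$\square$

\end{document}
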